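\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[All zeros and poles of quantum current operators]
{All the zeros and poles of quantum current operators on integrable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every untwisted quantum affine algebra, with $q$ not a root of unity, we
determine exactly which rational functions are correlation functions of the
currents $x_i^+(z)$ on an integrable highest weight module. The zeros found by
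Ding and Miwa, together with the zeros and poles imposed by the defining
relations, are the only constraints. We also determine the correlation
functions of each extremal vector, for arbitrary highest weight. At $q=1$ we
obtain, in all untwisted types, the presentation of principal subspaces
conjectured by Sadowski.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

The current $e(z)$ of $\hsl(2)$ satisfies $e(z)^{k+1}=0$ on the integrable
highest weight modules of level $k$ \cite{LP}. Feigin and Stoyanovsky \cite{FS}
used this relation to identify the matrix coefficients of $e(z_1)\cdots e(z_n)$
with symmetric polynomials vanishing when $k+1$ variables coincide.

Ding and Miwa \cite{DM} found the quantum form of the relation. On a level $k$
integrable module of $U_q(\hsl(2))$, the correlation functions (that is, the
matrix coefficients) of $x^+(z_1)\cdots x^+(z_{k+1})$ vanish on the
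\emph{string} $z_a=q^{2(a-1)}z_1$. Ding and Feigin \cite{DF} derived from it a
functional model for $U_q(\hsl(2))$ with generic $q$. In higher rank there is a
string for each node of the Dynkin diagram. In the $\hbar$-adic setting,
vanishing on these strings characterizes the integrable modules among the
restricted ones \cite[Proposition 8.4]{Kon}. The Serre relations force further
zeros, on the so-called \emph{wheels} \cite{E,DJ}, and these describe the
shuffle algebra, in which no level appears \cite{NT}. For $U_q(\hsl(n))$ and
special highest weights, Ko\v zi\'c \cite{Koz} constructed bases of the
principal subspace, which the currents $x_i^+(z)$ generate from the highest
weight vector.

The question addressed here is whether this list of zeros is complete, and
whether every function with these zeros occurs. Our main results are Theorems
\ref{extremal} and \ref{main}, which hold for every untwisted type, every
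positive level, every highest weight and every $q$ that is not a root of unity.
Theorem \ref{main} says that the correlation functions of
$x^+_{i_1}(z_1)\cdots x^+_{i_n}(z_n)$ are \emph{exactly} the products $f\Omega$.
Here $\Omega$ is an explicit rational function, and $f$ is any Laurent
polynomial that is symmetric in the variables of each node and vanishes on the
wheels and strings. Theorem \ref{extremal} says that those obtained from a given
extremal vector are singled out by explicit bounds on the order of vanishing at
the origin.

For the highest weight vector, Theorem \ref{short} reduces these bounds to one
for each variable and one for each positive root. On the way we prove the
classical counterpart, Theorem \ref{classical}, which presents the principal
subspace of any integrable highest weight module of an untwisted affine Lie
algebra. This presentation was proved for $\hsl(2)$ in \cite{CLM}. Sadowski
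\cite{S1} proved it for $\hsl(3)$ and conjectured it for $\hsl(n)$. It was also
known for $k\Lambda_0$ and for certain weights $k_0\Lambda_0+k_j\Lambda_j$
\cite{S2,BK}.

As in \cite{FS}, we regard a principal subspace as a limit of Demazure modules.
We prove a quantum version of the characterization of Demazure modules by the
lengths of their weights, which goes back to Polo \cite{P} and van der Kallen
\cite{vdK}. From it we deduce that every relation among the currents on an
extremal vector follows from relations involving a single node and relations
that hold for reasons of weight. This reduces the problem to $U_q(\hsl(2))$,
which we treat first.

\section{}

Throughout, $q\in\C^\times$ is not a root of unity, except where we explicitly
pass to the classical case $q=1$. Let $\g$ be a simple Lie algebra with Cartan
matrix $(a_{ij})_{i,j\in I}$, simple roots $\alpha_i$, positive roots $R_+$ and
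highest root $\theta$. Put $Q_+=\sum\Z_{\ge0}\alpha_i$. Short roots have square
length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The untwisted affine algebra
$\hat\g$ has the additional simple root $\alpha_0=\delta-\theta$ and Weyl group
$W$. We write $|\mu|^2=(\mu,\mu)$ for the invariant form on its weights. A weight
$\mu$ is called \emph{antidominant} if $(\mu,\alpha_i)\le0$ for all $i\in I$; no
condition is put on $\alpha_0$.

Let $U=U_q(\hat\g)$, with Chevalley generators $E_j,F_j,K_j^{\pm1}$
$(j\in I\cup\{0\})$, and let $U^+$ be generated by the $E_j$. Let $V(\Lambda)$
be the irreducible module with dominant integral highest weight $\Lambda$ of
level $k\ge1$, so that $(\Lambda,\delta)=k|\theta|^2/2$. Put
\[
k_i=k|\theta|^2/|\alpha_i|^2 .
\]
Matrix coefficients are taken with $v^*$ in the graded dual. Every integral
weight $\xi$ of positive level lies in a unique orbit $W\Lambda$, and
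$v_\xi\in V(\Lambda)$ denotes an extremal vector of weight $\xi$.

We call an element $\eta$ of the affine root lattice \emph{$\xi$-forbidden} if
$|\xi+\eta|^2>|\xi|^2$. All weights $\mu$ of $V(\Lambda)$ satisfy
$|\mu|^2\le|\Lambda|^2$ \cite[Proposition 11.4]{Kac}, so elements of $U$ of
$\xi$-forbidden weight kill $v_\xi$. For $\gamma\in Q_+$, the weight
$\gamma-d\delta$ is $\xi$-forbidden if and only if $d<e_\xi(\gamma)$, where
\begin{equation}\label{e}
e_\xi(\gamma)=\frac{(\gamma,\gamma+2\xi)}{2(\xi,\delta)} .
\end{equation}

\begin{defn}
Let $x_i^\pm(z)=\sum_r x_i^\pm(r)z^{-r}$ $(i\in I)$ be the Drinfeld currents of
$U$, where $x_i^\pm(r)$ has weight $\pm\alpha_i+r\delta$. Let $N$ be the
subalgebra generated by all the $x_i^+(r)$, and $N_\eta$ its component of weight
$\eta$. Let $N^{(i)}$ be generated by the $x_i^+(r)$ with $i$ fixed, and
$N^{\ge}$ by the $x_i^+(r)$ with $i\in I$, $r\ge0$. Put
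\[
L=\sum_{i\in I,\ r\ge0}Nx_i^+(r),\qquad
A_\xi=\{u\in N: uv_\xi=0\},\qquad A_\xi^{(i)}=A_\xi\cap N^{(i)} .
\]
\end{defn}

We will use the following known results.

\smallskip
(A) (\cite{B1}, \cite[Theorem 3.2]{H}.) The defining relations of $N$ are
\begin{gather*}
(z-q_i^{a_{ij}}w)\,x_i^+(z)x_j^+(w)=(q_i^{a_{ij}}z-w)\,x_j^+(w)x_i^+(z),\\
\Sym_{z}\sum_{r=0}^{m}(-1)^r\qbin mr_{q_i}
x_i^+(z_1)\cdots x_i^+(z_r)\,x_j^+(w)\,x_i^+(z_{r+1})\cdots x_i^+(z_m)=0,
\end{gather*}
the second for $i\ne j$ and $m=1-a_{ij}$. For $i\in I$ and $r\in\Z$, the series
$z^{\pm r}x_i^\pm(z)$ are the currents of a copy of $U_{q_i}(\hsl(2))$ with
simple roots $\alpha_i+r\delta$ and $(1-r)\delta-\alpha_i$. Under this copy,
$V(\Lambda)$ is a direct sum of integrable highest weight modules of level $k_i$.

\smallskip
(B) (\cite{B1,B2}; see also \cite[\S2.3]{HJ}.) Let $t\in W$ be the translation
with $t\alpha_i=\alpha_i-2\delta$ for all $i\in I$, and let $\tau$ be the
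corresponding braid group automorphism of $U$. Then $\tau x_i^+(r)=x_i^+(r-2)$
and $\tau A_\xi=A_{t\xi}$. Multiplication gives a bijection
\[
N^{\ge}\otimes U'\longrightarrow U^+,\qquad U'=\C\oplus U'_+ ,
\]
where $U'_+$ is a graded subspace whose weights have the form $m\delta-\gamma$
with $m\ge1$, $\gamma\in Q_+$. Moreover, $N^{\ge}$ has a basis of ordered
monomials in a sequence of root vectors, one for each root in
$R_++\Z_{\ge0}\delta$, and $\tau^{-1}$ shifts this sequence by $\ell(t)$ places.
Since $N=\bigcup_m\tau^mN^{\ge}$, it follows that $N/L$ is spanned by monomials
in root vectors $E_\beta\in N$, one for each $\beta$ in
\[
\Phi=\{\alpha-r\delta:\ \alpha\in R_+,\ r\ge1\}.
\]

\smallskip
(C) (\cite{K1}, \cite[\S8.2]{K2}.) The character of the finite dimensional
Demazure module $D_\xi=U^+v_\xi$ is given by Demazure's formula. In particular,
if $\langle\xi,\alpha_j^\vee\rangle>0$, then
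\begin{equation}\label{dem}
\dim D_{s_j\xi}=\sum_\mu\bigl(\langle\mu,\alpha_j^\vee\rangle+1\bigr)\dim(D_\xi)_\mu .
\end{equation}
As $b$ runs through the global basis of $U^+$, the nonzero vectors $bv_\xi$ are
distinct elements of the global basis of $V(\Lambda)$. Hence the annihilator
$\mathfrak a_\xi$ of $v_\xi$ in $U^+$ is spanned by a subset of the global
basis. This subset is the same for all $q$, including $q=1$.

\smallskip
(D) (\cite{DM}.) On a level $k$ integrable highest weight module of
$U_q(\hsl(2))$, the correlation functions of $x^+(z_1)\cdots x^+(z_{k+1})$
vanish when $z_{a+1}=q^2z_a$ for all $a$.

\smallskip
Statements (C) and (D) are proved for an indeterminate $q$. They hold on the
standard $\Z[q,q^{-1}]$-forms, and so pass to our $q$ by specialization.

We now introduce the functions. Fix variables $z_1,\dots,z_n$ and indices
$i_1,\dots,i_n\in I$. We call $i_a$ the \emph{color} of $z_a$. A Laurent
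polynomial is \emph{color symmetric} if it is symmetric in the variables of each
color. Choose signs $\epsilon_{ij}=-\epsilon_{ji}$ for $a_{ij}<0$, and set
\[
\omega_{ii}(z,w)=\frac{z-w}{z-q_i^2w},\qquad
\omega_{ij}(z,w)=\frac{\epsilon_{ij}}{z-q_i^{a_{ij}}w}\quad(a_{ij}<0),
\]
and $\omega_{ij}=1$ if $a_{ij}=0$. Put
\[
\Omega=\prod_{a<b}\omega_{i_ai_b}(z_a,z_b).
\]
For a permutation $\sigma$, let $\Omega^\sigma$ be the same product formed with
the colored variables in the order $z_{\sigma1},\dots,z_{\sigma n}$. When
regarded as a series, $\omega_{ij}(z,w)$ is expanded in $w/z$.

\begin{defn}
A \emph{wheel} is a locus where, for some $i,j$ with $a_{ij}<0$, one variable of
color $j$ equals $w$ and $1-a_{ij}$ variables of color $i$ equal
\[
q_i^{a_{ij}}w,\ q_i^{a_{ij}+2}w,\ \dots,\ q_i^{-a_{ij}}w .
\]
A \emph{string} of level $k$ is a locus where $k_i+1$ variables of some color
$i$ equal
\[
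w,\ q_i^2w,\ \dots,\ q_i^{2k_i}w .
\]
In both cases $w$ and the remaining variables are arbitrary. For
$S\subset\{1,\dots,n\}$ put $\gamma_S=\sum_{a\in S}\alpha_{i_a}$. For a rational
function $G$, let $\ord_SG$ be its order at $\varepsilon=0$ after the
substitution $z_a\mapsto\varepsilon z_a$ for $a\in S$.
\end{defn}

\begin{lemma}[Enriquez, Ding--Jing]\label{wheel}
Let $f$ be a color symmetric Laurent polynomial vanishing on the wheels. There
is a linear functional $\phi_f$ on $N$ such that
\begin{equation}\label{phi}
\phi_f\bigl(x^+_{i_{\sigma1}}(z_{\sigma1})\cdots x^+_{i_{\sigma n}}(z_{\sigma n})\bigr)
=f\,\Omega^\sigma\qquad\text{for all }\sigma,
\end{equation}
and which vanishes on monomials with any other multiset of colors. For any
$v\in V(\Lambda)$ and any $v^*$, the functional $u\mapsto\langle v^*,uv\rangle$
agrees with a unique such $\phi_f$ on the monomials occurring in \eqref{phi}.
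\end{lemma}

\begin{proof}
The last assertion is \cite[Theorem 0.2]{E}, completed for $G_2$ in \cite{DJ}.
For the first, \eqref{phi} defines a functional on the free algebra because $f$
is color symmetric. It respects the quadratic relations because
\[
(z-q_i^{a_{ij}}w)\,\omega_{ij}(z,w)=(q_i^{a_{ij}}z-w)\,\omega_{ji}(w,z),
\]
and it clearly respects the Serre relations with $a_{ij}=0$. Take a Serre
relation with $a_{ij}<0$ and multiply it on both sides by currents in other
variables. The functional sends the result to $f\Sigma\Omega'$, where $\Omega'$
collects the factors involving the other variables and
\[
\Sigma=\Sym_z\sum_{r=0}^m(-1)^r\qbin mr_{q_i}
\prod_{a\le r}\omega_{ij}(z_a,w)\prod_{a>r}\omega_{ji}(w,z_a)
\prod_{a<b}\omega_{ii}(z_a,z_b).
\]
By \cite[Theorem 1.1]{DJ}, with $q_i^{-1}$ in place of $q$, the series $\Sigma$
is a constant multiple of
\[
\Sym_z\ \delta(w,q_i^{m-1}z_1)\prod_{a<m}\delta(z_a,q_i^{-2}z_{a+1}),
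\qquad \delta(z,w)=\sum_{r\in\Z}z^{-r-1}w^r .
\]
Each term is supported on a wheel, so $f\Sigma=0$.
\end{proof}

The next lemma translates the remaining conditions on $f$ into conditions on
$\phi_f$.

\begin{lemma}\label{dict}
Let $f$ be as in Lemma \ref{wheel}.

{\rm(i)} Let $\gamma\in Q_+$ and $e\in\mathbb R$. Then $\phi_f$ vanishes on
$NN_{\gamma-d\delta}$ for all $d<e$ if and only if $\ord_S(f\Omega)\ge e$ for
all $S$ with $\gamma_S=\gamma$.

{\rm(ii)} For each monomial $u$ in the generators of $N$, the functional
$y\mapsto\phi_f(uy)$ on $N^{(i)}$ has the form $\phi_g$, with $g$ a symmetric
Laurent polynomial. The polynomial $f$ vanishes on the strings of color $i$ if
and only if all these $g$ do.
\end{lemma}

\begin{proof}
(i) The ratio $\Omega^\sigma/\Omega$ is a product of factors
$(z_a-cz_b)/(cz_a-z_b)$ with $c\ne0$, and each of them has $\ord_S=0$. So
$\ord_S(f\Omega)$ can be computed from any ordering in which the variables of
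$S$ come last. For such orderings, the coefficients of the monomials of total
degree $d$ in these variables are the values of $\phi_f$ on the monomials that
span the relevant part of $NN_{\gamma-d\delta}$.

(ii) Put some variables of color $i$ last, and write
$\Omega^\sigma=\Omega'\Omega''$, where $\Omega''$ consists of the factors
involving these variables only. The polynomials $g$ are the coefficients of
$f\Omega'$ with respect to the other variables. They are symmetric Laurent
polynomials. When a string is substituted for some of the last variables,
$\Omega'$ remains a nonzero iterated Laurent series. Thus $f\Omega'$ becomes
zero if and only if $f$ does.
\end{proof}

\begin{prop}\label{nec}
Suppose that $\langle v^*,x^+_{i_1}(z_1)\cdots x^+_{i_n}(z_n)v\rangle=f\Omega$
on $V(\Lambda)$. Then $f$ vanishes on the strings of level $k$. If $v=v_\xi$,
then also $\ord_S(f\Omega)\ge e_\xi(\gamma_S)$ for all $S$.
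\end{prop}

\begin{proof}
In the proof of Lemma \ref{dict}(ii), put exactly $k_i+1$ variables of color $i$
last. Each $g\Omega''$ is then a correlation function of $k_i+1$ currents
$x_i^+$, so by (A) and (D) it vanishes at $z_{a+1}=q_i^2z_a$. There $\Omega''$
is finite and nonzero. Hence every $g$ vanishes on the string, and so does $f$.
The second assertion follows from \eqref{e} and Lemma \ref{dict}(i).
\end{proof}

For the converse we compare $N$ with $U^+$. If $\mu$ is antidominant of positive
level, $m\ge1$ and $\gamma\in Q_+$, then
\begin{equation}\label{grow}
|\mu+m\delta-\gamma|^2-|\mu|^2=2m(\mu,\delta)-2(\mu,\gamma)+|\gamma|^2>0 .
\end{equation}
Let $\pi:U^+\to N^{\ge}$ be the projection with kernel $N^{\ge}U'_+$. It
preserves weights and is left $N^{\ge}$-linear. By \eqref{grow},
\begin{equation}\label{pi}
uv_\xi=\pi(u)v_\xi\qquad(u\in U^+,\ \xi\text{ antidominant}).
\end{equation}
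For any $\xi$ of positive level, $t^{-m}\xi$ is antidominant when $m$ is large,
since
\begin{equation}\label{shift}
(t^{-m}\xi,\alpha_i)=(\xi,\alpha_i)-2m(\xi,\delta).
\end{equation}

\begin{lemma}\label{flat}
Let $\xi_1,\dots,\xi_s$ $(s\ge1)$ be integral weights of positive levels. Every
weight space of $N/\sum_aA_{\xi_a}$ has the same finite dimension as at $q=1$.
\end{lemma}

\begin{proof}
Fix a weight $\eta$. The space $(N/\bigcap_aA_{\xi_a})_\eta$ is finite
dimensional, so $(\tau^mN^{\ge})_\eta$ maps onto it for large $m$. For such $m$
we may compute $(N/\sum_aA_{\xi_a})_\eta$ after intersecting $N$ and each
$A_{\xi_a}$ with $\tau^mN^{\ge}$. Take $m$ so large that all $t^{-m}\xi_a$ are
antidominant. By \eqref{pi}, applying $\tau^{-m}$ identifies this space with the
component of weight $t^{-m}\eta$ of $U^+/\sum_a\mathfrak a_{t^{-m}\xi_a}$. The
same holds at $q=1$, and (C) gives the result.
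\end{proof}

We begin with $U_q(\hsl(2))$. For generic $q$ the following is the functional
model of \cite{DF}. We give the argument, modeled on \cite{FS}, in order to
cover all our $q$. With a single color, $\ord_S\Omega=0$ for every $S$.

\begin{prop}\label{sl2}
Let $\g=\mathfrak{sl}(2)$, with positive root $\alpha$. Let $\Lambda$ be
dominant of level $k$, and put $l=\langle\Lambda,\alpha^\vee\rangle$. Let $f$ be
a symmetric Laurent polynomial vanishing on the strings, such that
\begin{equation}\label{init}
\ord_Sf\ge1\ \text{ for }|S|=1,\qquad \ord_Sf>|S|\ \text{ for }|S|=k-l+1 .
\end{equation}
Then $\phi_f(A_\Lambda)=0$. Conditions \eqref{init} hold in particular if
$\phi_f$ kills $NN_\eta$ for all $\Lambda$-forbidden $\eta$.
\end{prop}

\begin{proof}
The last sentence follows from Lemma \ref{dict}(i), because
$e_\Lambda(s\alpha)=s(s+l)/k$.

Let $F$ be the space of those $f$ as in the statement which have $n$ variables
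and are homogeneous of degree $d$. By Proposition \ref{nec}, the dual of
$(N/A_\Lambda)_{n\alpha-d\delta}$ embeds in $F$. We must show that it fills $F$.
Call a partition $\nu_1\ge\dots\ge\nu_n\ge1$ of $d$ \emph{admissible} if
$\nu_a-\nu_{a+k}\ge2$ for all $a$ and at most $k-l$ parts equal $1$. At $q=1$
the dimension of $(N/A_\Lambda)_{n\alpha-d\delta}$ is the number of admissible
partitions \cite{LP,FS}. By Lemma \ref{flat} the same is true for our $q$.

Expand $f\in F$ in monomial symmetric functions, $f=\sum c_\nu m_\nu$. It is
enough to prove that $f=0$ if $c_\nu=0$ for all admissible $\nu$. Suppose
otherwise, and choose $\nu$ with $c_\nu\ne0$ and $\sum\nu_a^2$ maximal. By
\eqref{init}, its parts are positive and at most $k-l$ of them equal $1$. As
$\nu$ is not admissible, it has $k+1$ parts lying in some $\{r,r+1\}$; say $j$
of these equal $r+1$. Substitute $w,q^2w,\dots,q^{2k}w$ for $k+1$ variables.
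Consider the coefficient of $w^{(k+1)r+j}$ times the monomial in the other
variables whose exponents are the other parts of $\nu$. Any other partition that
could contribute has a larger sum of squares. So this coefficient is
$c_\nu\qbin{k+1}{j}_q$ times a power of $q$. It is nonzero, which contradicts
the vanishing on strings.
\end{proof}

We return to arbitrary $\g$ and determine the relations of Demazure modules. Let
$\mathfrak c_\xi\subset\mathfrak a_\xi$ be the left ideal of $U^+$ generated by
all elements of $\xi$-forbidden weight. Put $M_\xi=U^+/\mathfrak c_\xi$, graded
so that $1$ has weight $\xi$. For a proper subset $J$ of $I\cup\{0\}$, let $U_J$
be generated by $E_j,F_j$ $(j\in J)$ and all the $K_j^{\pm1}$. Note that
$U^+U_J=U_JU^+$ is a subalgebra.

\begin{lemma}\label{parab}
Suppose that $p_j=-\langle\xi,\alpha_j^\vee\rangle\ge0$ for all $j\in J$.

{\rm(i)} $M_\xi$ is a $U^+U_J$-module, is a sum of finite dimensional
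$U_J$-modules, and satisfies $F_j\cdot1=0$ for $j\in J$.

{\rm(ii)} The left ideal $\mathfrak c_\xi$ is generated by the $E_j^{p_j+1}$
$(j\in J)$ and by elements of $\xi$-forbidden weights $\eta$ such that
$(\xi+\eta,\alpha_j)\le0$ for all $j\in J$.
\end{lemma}

\begin{proof}
The weights $(p_j+1)\alpha_j$ are $\xi$-forbidden. Identify $U^+$ with the Verma
module of lowest weight $\xi$. Then $Z=U^+/\sum_{j\in J}U^+E_j^{p_j+1}$ is a
generalized Verma module, and hence a direct sum of finite dimensional simple
graded $U_J$-modules. Let $Z'$ be the sum of those whose lowest weight $\mu$
satisfies $|\mu|^2>|\xi|^2$. In a finite dimensional simple $U_J$-module, the
lowest weight has maximal square length. So $Z'$ contains every weight space
$Z_\mu$ with $|\mu|^2>|\xi|^2$. On the other hand, $Z'$ is generated under the
$E_j$ by its lowest weight vectors, which lie in such weight spaces. Hence the
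image of $\mathfrak c_\xi$ in $Z$ is $U^+Z'$. This space is stable under $U_J$,
which gives (i). It is generated over $U^+$ by the lowest weight vectors of
$Z'$, which gives (ii).
\end{proof}

\begin{lemma}\label{polo}
We have $\mathfrak a_\xi=\mathfrak c_\xi$ for every $\xi\in W\Lambda$.
\end{lemma}

\begin{proof}
Every simple root is $\Lambda$-forbidden, so $M_\Lambda=\C=D_\Lambda$. Suppose
that $M_\xi=D_\xi$ and $p=\langle\xi,\alpha_j^\vee\rangle>0$, and put
$\xi'=s_j\xi$. By induction on length it suffices to prove that
$\dim M_{\xi'}\le\dim D_{\xi'}$.

Apply Lemma \ref{parab}(i) to $\xi'$ and $J=\{j\}$. The vector
$y=E_j^p\cdot1\in M_{\xi'}$ has weight $\xi$. No weight of $M_{\xi'}$ has square
length greater than $|\xi'|^2=|\xi|^2$, so $U^+y$ is a quotient of
$M_\xi=D_\xi$. Since $F_j^py$ is a nonzero multiple of $1$, we have
$M_{\xi'}=U_JU^+y$.

Decompose $D_\xi$ into homogeneous Jordan chains $x,E_jx,E_j^2x,\dots$ for
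$E_j$. Let $a,a+2,\dots,b$ be the values of $\alpha_j^\vee$ on the weights of
one chain. We have $b\ge|a|$, since $D_\xi$ lies in an integrable module. The
image of $x$ in $M_{\xi'}$ generates a finite dimensional $U_J$-module. This
module is multiplicity free, being generated by one weight vector. Its highest
weights lie in $\{|a|,|a|+2,\dots,b\}$, because $E_j^{(b-a)/2+1}x=0$. So its
dimension is at most
\[
\sum_{c=|a|,|a|+2,\dots,b}(c+1)=\sum_{c=a,a+2,\dots,b}(c+1).
\]
Summing over the chains and using \eqref{dem} gives the required inequality.
\end{proof}

The following proposition is the key step.

\begin{prop}\label{key}
For every integral weight $\xi$ of positive level,
\[
A_\xi=\sum_{i\in I}NA_\xi^{(i)}\ +\sum_{\eta\ \xi\text{-forbidden}}NN_\eta .
\]
\end{prop}

\begin{proof}
The right side is contained in the left. Let $u\in A_\xi$. The automorphism
$\tau$ carries each side for $\xi$ to the same side for $t\xi$. After applying a
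large power of $\tau^{-1}$, we may therefore assume that $u\in N^{\ge}$ and that
$\xi$ is antidominant.

By Lemma \ref{polo}, $u$ lies in the left ideal of $U^+=N^{\ge}U'$ generated by
the elements $y$ listed in Lemma \ref{parab}(ii) for $J=I$. Hence $u=\pi(u)$ is
a left $N^{\ge}$-linear combination of elements $\pi(u'y)$, with $u'\in U'$
homogeneous. These elements lie in $A_\xi$ by \eqref{pi}. The weight of $u'$ is
$m\delta-\gamma$ with $\gamma\in Q_+$, and either it is zero or $m\ge1$.

If $y=E_i^{p_i+1}$, then $\pi(u'y)$ has weight
$(p_i+1)\alpha_i-\gamma+m\delta$. All weights of $N$ lie in $Q_++\Z\delta$. So
$\pi(u'y)$ is zero or involves only the color $i$, and it belongs to
$A_\xi^{(i)}$.

Otherwise $y$ has a $\xi$-forbidden weight $\eta$ with $\xi+\eta$ antidominant.
By \eqref{grow} with $\mu=\xi+\eta$, the weight $\eta+m\delta-\gamma$ of
$\pi(u'y)$ is again $\xi$-forbidden.
\end{proof}

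We can now prove the main results.

\begin{thm}\label{extremal}
Let $\Lambda$ be dominant integral of level $k\ge1$, and let $\xi\in W\Lambda$.
As $v^*$ varies, the functions
\[
\langle v^*,\,x^+_{i_1}(z_1)\cdots x^+_{i_n}(z_n)\,v_\xi\rangle
\]
are exactly the products $f\Omega$, where $f$ is a color symmetric Laurent
polynomial which vanishes on all wheels and all strings of level $k$, and
\begin{equation}\label{slope}
\ord_S(f\Omega)\ \ge\ \frac{(\gamma_S,\gamma_S+2\xi)}{k\,(\theta,\theta)}
\qquad\text{for all }S\subset\{1,\dots,n\}.
\end{equation}
\end{thm}

\begin{proof}
The right side of \eqref{slope} is $e_\xi(\gamma_S)$, so the conditions are
necessary by Lemma \ref{wheel} and Proposition \ref{nec}. Conversely, let $f$
satisfy them. We claim that $\phi_f(A_\xi)=0$. By Lemma \ref{dict}(i), $\phi_f$
kills $NN_\eta$ for all $\xi$-forbidden $\eta$. By Proposition \ref{key}, it
remains to show that each functional $\phi_g$ of Lemma \ref{dict}(ii) kills
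$A_\xi^{(i)}$.

Choose $r\in\Z$ with $0\le\langle\xi,\alpha_i^\vee\rangle+rk_i\le k_i$. Then
$\xi$ pairs nonnegatively with $\alpha_i+r\delta$ and $(1-r)\delta-\alpha_i$, so
both roots are $\xi$-forbidden. Thus $v_\xi$ is a highest weight vector of an
irreducible integrable module for the copy of $U_{q_i}(\hsl(2))$ with currents
$z^{\pm r}x_i^\pm(z)$. In terms of these currents, $\phi_g$ is given by $g$
times the $r$-th power of the product of its variables, which still vanishes on
the strings. Also, $\phi_g$ kills $N^{(i)}N^{(i)}_\eta$ for all $\xi$-forbidden
$\eta$. Proposition \ref{sl2} now proves the claim.

So $\phi_f$ descends to $Nv_\xi$, where it is supported on finitely many weight
spaces. Extend it to an element $v^*$ of the graded dual of $V(\Lambda)$.
\end{proof}

\begin{thm}\label{main}
Let $\Lambda$ be dominant integral of level $k\ge1$. The correlation functions
of $x^+_{i_1}(z_1)\cdots x^+_{i_n}(z_n)$ on $V(\Lambda)$ are exactly the
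products $f\Omega$, where $f$ is a color symmetric Laurent polynomial which
vanishes on all wheels and all strings of level $k$. The same holds for the
currents $x_i^-(z)$, with $q$ replaced by $q^{-1}$.
\end{thm}

\begin{proof}
Necessity has been shown. Given such an $f$, take $\xi=t^{-m}\Lambda$. By
\eqref{shift} we have $e_\xi(\gamma_S)=e_\Lambda(\gamma_S)-2m|S|$. Hence
\eqref{slope} holds for large $m$, and Theorem \ref{extremal} applies.

For $x_i^-(z)$, use the isomorphism $U_q(\hat\g)\to U_{q^{-1}}(\hat\g)$ which
exchanges $x_i^+(z)$ with $x_i^-(z)$ and preserves the Cartan currents and the
level. It changes the sign of the finite part of each weight, and it takes
irreducible integrable highest weight modules to modules of the same kind.
\end{proof}

In particular, the space of correlation functions depends on $\Lambda$ only
through $k$. The numerators $f$ form a radical ideal of the ring of color
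symmetric Laurent polynomials, and their common zeros in $(\C^\times)^n$ are
precisely the wheels and the strings. These loci have codimension at least two,
except for the strings with $k_i=1$. So every pole of $\Omega$ occurs in some
correlation function, except the poles between two variables of one color $i$
with $k_i=1$.

The last theorem in the preprint version of \cite{DM} also asserts zeros for
certain products of $k+1$ currents of different colors, for instance for
$x_1^+(z_1)x_2^+(z_2)$ at $z_1=qz_2$ when $k=1$. That assertion, which we have
not used, needs correction, since $1/(z_1-q^{-1}z_2)$ is a correlation function
of this product. Theorem \ref{main} gives the correct list.

\section{}

For the highest weight vector, most of the conditions \eqref{slope} are
redundant. We prove this first at $q=1$ and then transfer it by Lemma
\ref{flat}. Fix a dominant integral $\Lambda$ of level $k\ge1$. For
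$\alpha\in R_+$ and $m\ge1$ put
\[
p_\alpha=\langle\Lambda,(\delta-\alpha)^\vee\rangle,\qquad
\Phi_m=\{\alpha-r\delta:\ \alpha\in R_+,\ 1\le r\le2m\hgt\alpha\}.
\]
Thus $-\Phi_m$ is the set of positive roots made negative by $t^{-m}$. Call
$\alpha\in R_+$ \emph{extreme} if $\alpha-\delta$ spans an extreme ray of the
cone generated by $\Phi_1$. At $q=1$ we write $x_\beta$ for a root vector of a
real root $\beta$, and $x_\alpha(r)=x_{\alpha+r\delta}$ for the usual loop
generators.

\begin{thm}\label{classical}
At $q=1$, the left ideal $A_\Lambda$ is generated by $L$, the elements
\[
\sum_{\substack{r_1+\dots+r_{k_i+1}=d\\ r_1,\dots,r_{k_i+1}\ge1}}
x_{\alpha_i}(-r_1)\cdots x_{\alpha_i}(-r_{k_i+1})\qquad(i\in I,\ d>k_i),
\]
and the elements $x_\alpha(-1)^{p_\alpha+1}$ $(\alpha\in R_+)$. It is enough to
take $\alpha$ simple or extreme.
\end{thm}

\begin{proof}
For $\mathfrak{sl}(2)$ this is proved in \cite{CLM}. Each
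$x_\alpha(-1)^{p_\alpha+1}$ has $\Lambda$-forbidden weight. So it suffices to
show that
\begin{equation}\label{incl}
A_\Lambda\subset\sum_{i\in I}NA_\Lambda^{(i)}
+\sum_{\alpha\text{ extreme}}Nx_\alpha(-1)^{p_\alpha+1}.
\end{equation}
The right side contains $L$. Let $v$ generate the Verma module of highest weight
$\Lambda$. Let $\mathfrak b_m$ be the image under $\tau^m$ of the standard Borel
subalgebra of $\hat\g$. Then $N/L\cong Nv$ is the increasing union of the spaces
$Y_m=U(\mathfrak b_m)v$. Let $K\subset Y_m$ be the $\mathfrak b_m$-submodule
generated by the vectors
\[
y_\beta=x_\beta^{\,1-\langle\Lambda,\beta^\vee\rangle}v,
\]
where $\beta\in\Phi_m$ spans an extreme ray of the cone generated by $\Phi_m$.
These vectors map to zero in $V(\Lambda)$. We claim that $K$ is the whole kernel
of $Y_m\to V(\Lambda)$. The proof adapts the geometric argument behind the
presentations of Demazure modules in \cite{P,M}.

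Let $B_m$ be the Borel subgroup corresponding to $\mathfrak b_m$, let $o$ be the
base point of the affine flag variety, and let $\mathcal L$ be the line bundle
attached to $\Lambda$. The sections of $\mathcal L$ on the cell $B_mo$ form the
graded dual of $Y_m$. The closure $X$ of this cell is a translate of the
Schubert variety of $t^{-m}$. It is normal, and the sections on $X$ are exactly
the functionals that factor through the image of $Y_m$ in $V(\Lambda)$
\cite[Chapter 8]{Ku}. So we must show that every section $s$ in the
$B_m$-module $K^\perp$ is regular on $X$.

If it is not, then $s$ has a pole along a boundary divisor. This divisor is the
closure of $B_ms_\beta o$ for some $\beta\in\Phi_m$ with
$\ell(t^{-m}s_\beta)=\ell(t^{-m})-1$. By a theorem of Dyer (\cite{Dy}; see also
\cite{DHFM}), the inversions that lower the length by exactly one are those
spanning extreme rays of the cone of inversions. Hence $y_\beta\in K$. After
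translating $s$ by an element of $B_m$, we may assume that its divisor of zeros
avoids the point $s_\beta o$. By normality, $1/s$ is then regular at this point
and vanishes there. The curve $c\mapsto\exp(cx_\beta)o$ tends to $s_\beta o$ as
$c\to\infty$, and $\mathcal L$ has degree $-\langle\Lambda,\beta^\vee\rangle$ on
its closure. The restriction of $s$ to the curve has a pole at $c=\infty$.
Therefore the polynomial $s(\exp(cx_\beta)v)$ has degree greater than
$-\langle\Lambda,\beta^\vee\rangle$. This contradicts $s\in K^\perp$, and the
claim is proved.

If $1<r<2m\hgt\alpha$, the root $\alpha-r\delta$ is the midpoint of two other
elements of $\Phi_m$. If $r=2m\hgt\alpha$ and $\alpha$ is not simple, it is the
sum of two others. So each $\beta$ above is either $\alpha_i-2m\delta$, or
$\alpha-\delta$ with $\alpha$ extreme.

Let $\mathfrak u\subset\mathfrak b_m$ be spanned by the Cartan elements $h(r)$
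with $r\ge1$ and the $x_{-\alpha}(r)$ with $\alpha\in R_+$, $r>2m\hgt\alpha$. By
the PBW theorem, $K\subset\sum_\beta N\,U(\mathfrak u)y_\beta$. For
$\beta=\alpha_i-2m\delta$, the space $U(\mathfrak u)y_\beta$ lies in $N^{(i)}v$
by its weights, and hence in $A_\Lambda^{(i)}v$. For $\beta=\alpha-\delta$ and
$2m>p_\alpha$, the vector $y_\beta=x_\alpha(-1)^{p_\alpha+1}v$ is killed by
$\mathfrak u$. Indeed, $h(r)$ kills it because $x_\alpha(r-1)v=0$, and the real
root vectors of $\mathfrak u$ raise its $\delta$-degree above that of $v$.
Letting $m\to\infty$ gives \eqref{incl}.
\end{proof}

\begin{thm}\label{short}
Let $q$ be not a root of unity. For $\xi=\Lambda$, Theorem \ref{extremal}
remains true when \eqref{slope} is replaced by the following conditions:

{\rm(a)} $f$ is a polynomial divisible by $z_1\cdots z_n$;

{\rm(b)} $\ord_S(f\Omega)\ge p_\alpha+2$ whenever
$\gamma_S=(p_\alpha+1)\alpha$ with $\alpha\in R_+$.
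\end{thm}

\begin{proof}
Condition (a) says that $\ord_S(f\Omega)\ge1$ for $|S|=1$. Both conditions
follow from \eqref{slope}, since $e_\Lambda(\alpha_i)>0$ and
$e_\Lambda((p_\alpha+1)\alpha)>p_\alpha+1$.

Conversely, let $f$ vanish on the wheels and strings and satisfy (a) and (b). We
may assume that $f$ is homogeneous, so that $\phi_f$ is supported on one weight
$\eta=\gamma_0-d_0\delta$. By Lemma \ref{dict} and Proposition \ref{sl2},
$\phi_f$ kills
\begin{equation}\label{kills}
L,\qquad NN_{(p_\alpha+1)(\alpha-\delta)}\quad(\alpha\in R_+),\qquad
NA_\Lambda^{(i)}\quad(i\in I).
\end{equation}
We must show that it kills $A_\Lambda$. To do so we replace each relation in
\eqref{incl} by the annihilator of an auxiliary extremal vector.

For $i\in I$ choose an integral weight $\lambda_i$ of level zero with
$(\lambda_i,\alpha_i)=0$ and $(\lambda_i,\alpha_j)<0$ for all other $j\in I$.
For extreme $\alpha$ choose an integral weight $\mu_\alpha$ that is orthogonal
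to $\alpha-\delta$ and negative on the rest of $\Phi_1$. Since
$\alpha-2\delta\in\Phi_1$, the weight $\mu_\alpha$ has positive level, so it is
negative on all of $\Phi\setminus\{\alpha-\delta\}$. For a large integer $R$,
let $\Xi$ be the set of weights $\Lambda+R\lambda$, where $\lambda$ runs through
the $\lambda_i$ and the $\mu_\alpha$.

We claim that $\phi_f(A_\xi)=0$ for each $\xi=\Lambda+R\lambda$ in $\Xi$. The
level of $\xi$ is at least $k$, so $f$ vanishes on the strings of that level. By
Theorem \ref{extremal} and Lemma \ref{dict}(i), it is enough to show that
$\phi_f(NN_\zeta)=0$ for every $\xi$-forbidden $\zeta=\gamma-d\delta$. We may
assume that $\gamma_0-\gamma\in Q_+$. We may also assume that $\zeta$ is a sum
of elements of $\Phi$, since otherwise $N_\zeta\subset L$ by (B). Then
$(\lambda,\zeta)\le0$, and
\[
0<|\xi+\zeta|^2-|\xi|^2=|\Lambda+\zeta|^2-|\Lambda|^2+2R(\lambda,\zeta).
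\]
So $\zeta$ is $\Lambda$-forbidden. As $0\le d<e_\Lambda(\gamma)$, it lies in a
finite set independent of $R$. For large $R$ the inequality therefore forces
$(\lambda,\zeta)=0$. If $\lambda=\lambda_i$, this gives
$N_\zeta\subset A_\Lambda^{(i)}$. If $\lambda=\mu_\alpha$, it gives
$\zeta=s(\alpha-\delta)$ with $s>p_\alpha$, and
$N_\zeta\subset\C E_{\alpha-\delta}^{\,s}+L$ by (B). In both cases the claim
follows from \eqref{kills}.

At $q=1$ we have $A^{(i)}_{\Lambda+R\lambda_i}=A^{(i)}_\Lambda$, because the two
extremal vectors are highest weight vectors of the same weight for the $i$-th
copy of $\hsl(2)$. Also $x_\alpha(-1)^{p_\alpha+1}\in A_{\Lambda+R\mu_\alpha}$,
because its weight is $(\Lambda+R\mu_\alpha)$-forbidden. So \eqref{incl} gives
$A_\Lambda\subset\sum_{\xi\in\Xi}A_\xi$ at $q=1$. Lemma \ref{flat}, applied to
$\Xi$ and to $\Xi\cup\{\Lambda\}$, shows that the same inclusion holds for our
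$q$. Hence $\phi_f(A_\Lambda)=0$.
\end{proof}

We have not treated twisted algebras, roots of unity, or products containing both
$x^+$ and $x^-$. The proofs of Lemmas \ref{parab} and \ref{polo} do not use that
$\hat\g$ is untwisted. We therefore expect that the main new ingredient needed
in the twisted case is an analogue of Proposition \ref{sl2} for $A_2^{(2)}$.

\begin{thebibliography}{DHFM}

\bibitem[B1]{B1} J. Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. 165 (1994), 555--568.

\bibitem[B2]{B2} J. Beck, \emph{Convex bases of PBW type for quantum affine
algebras}, Comm. Math. Phys. 165 (1994), 193--199.

\bibitem[BK]{BK} M. Butorac, S. Ko\v zi\'c, \emph{Principal subspaces for the
affine Lie algebras in types $D$, $E$ and $F$}, arXiv:1902.10794.

\bibitem[CLM]{CLM} C. Calinescu, J. Lepowsky, A. Milas, \emph{Vertex-algebraic
structure of the principal subspaces of certain $A_1^{(1)}$-modules, II: higher
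level case}, arXiv:0710.1527.

\bibitem[DF]{DF} J. Ding, B. Feigin, \emph{Quantum current operators (III):
Commutative quantum current operators, semi-infinite construction and functional
models}, arXiv:q-alg/9612009.

\bibitem[DJ]{DJ} J. Ding, N. Jing, \emph{On a combinatorial identity},
arXiv:math/9906077.

\bibitem[DM]{DM} J. Ding, T. Miwa, \emph{Zeros and poles of quantum current
operators and the condition of quantum integrability}, arXiv:q-alg/9608001.

\bibitem[Dy]{Dy} M. Dyer, \emph{Bruhat intervals, polyhedral cones and
Kazhdan--Lusztig--Stanley polynomials}, Math. Z. 215 (1994), 223--236.

\bibitem[DHFM]{DHFM} M. Dyer, C. Hohlweg, S. Fishel, A. Mark, \emph{Shi
arrangements and low elements in Coxeter groups}, arXiv:2303.16569.

\bibitem[E]{E} B. Enriquez, \emph{On correlation functions of Drinfeld currents
and shuffle algebras}, arXiv:math/9809036.

\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, \emph{Quasi-particles models for the
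representations of Lie algebras and geometry of flag manifold},
arXiv:hep-th/9308079; see also Funct. Anal. Appl. 28 (1994), 55--72.

\bibitem[H]{H} D. Hernandez, \emph{Representations of quantum affinizations and
fusion product}, Transform. Groups 10 (2005), 163--200.

\bibitem[HJ]{HJ} D. Hernandez, M. Jimbo, \emph{Asymptotic representations and
Drinfeld rational fractions}, arXiv:1104.1891.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, 1990.

\bibitem[K1]{K1} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem[K2]{K2} M. Kashiwara, \emph{Crystal bases of modified quantized
enveloping algebra}, Duke Math. J. 73 (1994), 383--413.

\bibitem[Kon]{Kon} F. Kong, \emph{Quantum affine vertex algebras associated to
untwisted quantum affinization algebras}, arXiv:2212.04888.

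\bibitem[Koz]{Koz} S. Ko\v zi\'c, \emph{Principal subspaces for quantum affine
algebra $U_q(A_n^{(1)})$}, arXiv:1306.3712.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LP]{LP} J. Lepowsky, M. Primc, \emph{Structure of the standard modules
for the affine Lie algebra $A_1^{(1)}$}, Contemp. Math. 46, 1985.

\bibitem[M]{M} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et
applications}, Compositio Math. 69 (1989), 37--60.

\bibitem[NT]{NT} A. Negu\c t, A. Tsymbaliuk, \emph{Quantum loop groups and
shuffle algebras via Lyndon words}, Adv. Math. 439 (2024).

\bibitem[P]{P} P. Polo, \emph{Vari\'et\'es de Schubert et excellentes
filtrations}, Ast\'erisque 173--174 (1989), 281--311.

\bibitem[S1]{S1} C. Sadowski, \emph{Presentations of the principal subspaces of
the higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules}, arXiv:1312.6412.

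\bibitem[S2]{S2} C. Sadowski, \emph{Principal subspaces of higher-level standard
$\widehat{\mathfrak{sl}(n)}$-modules}, arXiv:1406.0095.

\bibitem[vdK]{vdK} W. van der Kallen, \emph{Longest weight vectors and excellent
filtrations}, Math. Z. 201 (1989), 19--31.

\end{thebibliography}
\end{document}
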